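\documentclass[aps,prl,twocolumn,amsmath]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Public Channel Cryptography: Chaos Synchronization and
Worst-Case Lattice Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct private commutative filters through which two chaotic
maps synchronize without any shared secret. The filters are sliding
convolutions whose coefficients repeat with coprime periods.
Synchronization is proven for all keys and all initial states, in a
time linear in the delay. An efficient passive attacker who can
distinguish the transmitted signals from white noise, for randomly
chosen keys, yields an efficient quantum algorithm approximating the
length of the shortest vector of every lattice within a polynomial
factor. This holds for any polynomial listening time, with no change
of keys and no silence periods. For the earlier filters of Kanter,
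Kopelowitz and Kinzel we prove that the attacker's Diophantine
equations are NP-complete already with three digits and no nonlinear
term, and we show why this worst-case property does not imply
security.
\end{abstract}

\maketitle

A chaotic system amplifies any uncertainty in its state, and yet a
coupling signal can force two such systems onto one
trajectory\cite{pc,book}. This combination has been used to hide
messages in the light of chaotic lasers\cite{nature}. It has also led
to proposals for generating a secret key over a public
channel\cite{klein1,klein2}.

In a public-channel protocol the partners $A$ and $B$ have no common
secret, and an attacker $E$ knows the design and records every signal.
The partners have to synchronize while $E$ does not. Evidence for this
has mostly come from testing particular attacks, and many schemes
based on synchronization were later broken by
others\cite{shamir,survey}.

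Kanter, Kopelowitz, Kestler and Kinzel showed that a listener can
follow two identical partners, and proposed to give each partner a
private filter, the two filters commuting\cite{twoway}. Kanter,
Kopelowitz and Kinzel\cite{source} then clipped the signals, added a
nonlinear term, and wrote the task of the attacker as a set of
Diophantine equations from an NP-complete (NPC) class. For filters of
length $N$, their partners fall silent and replace their keys after
fewer than $3(N-1)$ steps. Synchronization of the full protocol was
found in simulations. Two gaps remain in this argument. Writing a task
as a special case of an NPC problem does not show that it is hard,
since a lower bound requires a reduction in the opposite direction.
Moreover, NP-completeness concerns the worst instance, whereas the
attacker faces keys drawn at random.

The goal of this Letter is to close both gaps. Our main result,
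Theorem 1, is a reduction from a standard lattice problem to the task
of the attacker, for a new pair of commutative filters. It applies to
random keys and to uninterrupted transmission, and it excludes even
partial information about the trajectory. Theorem 2 supplies the
missing NP-hardness proof for the equations of Ref.~\cite{source}.

The idea that two noisy products with a public random object give the
partners nearly equal secrets is taken from lattice cryptography, as
is the two-stage form of our security proof\cite{lpr,lp,ding}. Those
schemes process whole blocks, using either matrices or polynomial
products. The polynomial versions are the closest to filters, but they
rest on lattices with a special algebraic structure\cite{lpr,mp}. One
can also encrypt a feedback signal with a separate lattice
cipher\cite{control}. What is new here is that commuting, causal,
sliding filters suffice by themselves, with one output per time step
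and with security resting on arbitrary lattices.

The hard problem we use is learning with errors (LWE)\cite{regev}. Let
$m$ be the fixed number of transmitted decimal digits, $D=10^m$, and
let $n\ge2$ be the security parameter. Choose a prime $Q$ with
$38n^3D\le Q\le76n^3D$. Let $\chi$ be the distribution obtained by
rounding a variable of density proportional to $\exp(-\pi y^2/9n)$ to
the nearest integer, conditioned on the result lying in $[-3n,3n]$.
A secret $\vec k$ has $n$ independent entries from $\chi$. A sample is
a pair $(\vec w,y)$ with
\begin{equation}
\label{lwe}
y=\vec w\cdot\vec k+e \pmod Q ,
\end{equation}
where $\vec w$ is uniform in $\mathbb Z_Q^n$ and $e$ is drawn from
$\chi$, both afresh for each sample. The problem is to distinguish
polynomially many samples from uniformly random pairs. The
\emph{advantage} of an algorithm is the difference between its
acceptance probabilities in the two cases. It is called negligible if
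it decays faster than every power of $n$.

We use the following published result. \emph{A polynomial-time
algorithm with inverse polynomial advantage for Eq.~(\ref{lwe}) gives
a polynomial-time quantum algorithm that approximates the length of
the shortest nonzero vector of every $n$-dimensional lattice within a
factor $\tilde O(\sqrt n\,Q)=\tilde O(n^{7/2})$.} Here $\tilde O$
hides logarithmic factors. For a uniform secret this is Theorem 1.1
and Sec.~4 of Ref.~\cite{regev}, with noise parameter $\alpha
Q=3\sqrt n$. The passage to a secret drawn from the noise distribution
is in Ref.~\cite{acps}. Our truncation changes each draw by at most
$2e^{-\pi n}$ in total variation. No efficient algorithm, classical or
quantum, has been established for this lattice problem with any
polynomial factor.

We first describe the two units and prove that they synchronize
through an open channel. At each time $t\ge0$ they send clipped
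signals $s^A_t,s^B_t\in\{0,\ldots,D-1\}$. Their states at
$0\le t<\tau$ are the initial data. The delayed maps of
Ref.~\cite{source} are
\begin{equation}
\label{maps}
\begin{split}
x^{A,B}_t={}&(1-\varepsilon)f(x^{A,B}_{t-1})\\
&+\varepsilon\big[\kappa f(x^{A,B}_{t-\tau})
+(1-\kappa)s^{B,A}_{t-\tau}/D\big],
\end{split}
\end{equation}
where $\varepsilon,\kappa\in[0,1]$, $f$ maps $[0,1]$ into itself, and
$s_t=\min(\lfloor Df(x_t)\rfloor,D-1)$. We write $d_t=x^A_t-x^B_t$.

\emph{Proposition 1. Suppose that $|f(x)-f(y)|\le a|x-y|$, as for the
tent and logistic maps, and that
$\lambda=a(1-\varepsilon)+a\varepsilon|2\kappa-1|<1$. Then for all
initial data}
\begin{equation}
\label{dist}
|d_t|\le\lambda^{\lfloor t/\tau\rfloor}+\frac1{(1-\lambda)D}.
\end{equation}

\emph{Proof.} Both clipping errors $f(x_t)-s_t/D$ lie in $[0,1/D]$.
Subtracting the two equations (\ref{maps}) therefore gives
$|d_t|\le\lambda\max(|d_{t-1}|,|d_{t-\tau}|)+1/D$. The bound
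(\ref{dist}) is trivial for $t<\tau$ and follows by induction for
$t\ge\tau$. $\square$

The condition $\lambda<1$ is equivalent to
$(a-1)/2a\varepsilon<\kappa<(2a\varepsilon+1-a)/2a\varepsilon$, the
entire regime found in Ref.~\cite{source} without filters. The first
term of Eq.~(\ref{dist}) falls to the clipping level $1/D$ after
$\tau\lceil\ln D/\ln(1/\lambda)\rceil$ steps.

The Bernoulli map $f(x)=ax\bmod1$ is discontinuous on the interval. We
treat it on the circle, with integer $a\ge2$, where we can also prove
complete synchronization and find the distribution of the key. Let
$\langle y\rangle$ be the representative of $y$ modulo 1 in
$[-\frac12,\frac12)$, and now set $d_t=\langle x^A_t-x^B_t\rangle$.
Take a gain $\Lambda_t=b^{\lfloor t/\tau\rfloor}$ with integer
$b\ge1$, and define
\begin{equation}
\label{circle}
\begin{split}
s^{A,B}_t&=\lfloor D\Lambda_tf(x^{A,B}_t)\rfloor\bmod D,\\
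c_t&=\langle(s^A_t-s^B_t)/D\rangle,\\
x^{A,B}_{t+\tau}&=f(x^{A,B}_t)\mp c_t/(2\Lambda_t)\pmod1 .
\end{split}
\end{equation}
For $b=1$ this is the analog on the circle of Eq.~(\ref{maps}) with
$\varepsilon=1$ and $\kappa=1/2$. For $b>1$ the partners compare finer
and finer digits, as in the zooming quantizers of control
theory\cite{zoom}. We assume that $a$ and $b$ are coprime to $D$ and
that $D\ge2(ab+1)$. An example is $a=b=3$ with $m\ge2$.

\emph{Proposition 2. (i) For all initial data and all $t\ge0$,
$|d_{t+\tau}|<1/(D\Lambda_t)$. (ii) Let the initial data be
independent uniform numbers with $m_0\ge m$ decimal digits, and fix
$\tau$ consecutive times. The signals $s^A_t$ at these times are
independent and uniform. A guess $x^E_t$ that is independent of the
initial data satisfies $|\langle x^E_t-x^A_t\rangle|\le\delta$ at all
these times with probability at most $(2\delta+1/D)^\tau$.}

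\emph{Proof.} (i) Modulo 1 we have $c_t\equiv\Lambda_tad_t-\xi_t$,
where $|\xi_t|<1/D$ is the difference of the clipping errors, and
$d_{t+\tau}\equiv ad_t-c_t/\Lambda_t$. For $t<\tau$ the gain is 1, so
$d_{t+\tau}=\xi_t$. For $t\ge\tau$, induction gives
$|d_t|<b/(D\Lambda_t)$, hence
$|\Lambda_tad_t-\xi_t|<(ab+1)/D\le1/2$. The congruence for $c_t$ is
then an equality, and $d_{t+\tau}=\xi_t/\Lambda_t$.

(ii) Add $j_t/D$ to both $x^A_t$ and $x^B_t$, where the integers $j_t$
obey $j_{t+\tau}=aj_t\bmod D$. Both signals shift by $\Lambda_taj_t$
modulo $D$, so $c_t$ is unchanged and solutions go to solutions.
Choosing $j_0,\ldots,j_{\tau-1}$ independently and uniformly does not
change the distribution of the trajectory. Since $a$ and $\Lambda_t$
are invertible modulo $D$, any $\tau$ consecutive $j_t$ are
independent and uniform, and so are the shifted signals. Finally, at
each time at most $2\delta D+1$ of the $D$ shifts bring $x^A_t$ within
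$\delta$ of a given point. $\square$

Thus the Bernoulli maps agree within $10^{-m}$ after one delay time,
and for $b>1$ their distance vanishes exponentially.

To conceal the coupling we use four ingredients: (a) private filters
with coprime periods, (b) arithmetic modulo $Q$, (c) a public carrier
and (d) weak private noise. We describe the direction from $A$ to $B$.
The opposite direction is an independent copy with the roles
exchanged.

The first two ingredients define the filters. Partner $A$ draws $n$
private vectors $\vec K_A(r)$, indexed by $r$ modulo $n$. Partner $B$
draws $n+1$ private vectors $\vec K_B(r)$, indexed by $r$ modulo
$n+1$. Each vector has $n$ independent entries from $\chi$ and is
drawn only once. The filters act on a signal $u$ by
\begin{equation}
\label{filters}
\begin{split}
(g_Au)_t&=\sum_{i=0}^{n-1}K_A^i(t)\,u_{t-i(n+1)}\pmod Q,\\
(g_Bu)_t&=\sum_{j=0}^{n-1}K_B^j(t)\,u_{t-jn}\pmod Q.
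\end{split}
\end{equation}
Time-dependent filters do not commute in general. Here the spacing of
the taps of each filter equals the period of the other, so that
$\vec K_B(t-i(n+1))=\vec K_B(t)$ and $\vec K_A(t-jn)=\vec K_A(t)$.
Consequently
\begin{equation}
\label{commute}
\begin{split}
(g_Ag_Bu)_t&=\sum_{i,j}K_A^i(t)K_B^j(t)\,u_{t-i(n+1)-jn}\\
&=(g_Bg_Au)_t .
\end{split}
\end{equation}

The filters have a second property, which an ordinary convolution
lacks: \emph{no key vector meets the same input value twice}. Indeed,
suppose that $t\equiv t'$ modulo $n$ and $t-i(n+1)=t'-i'(n+1)$. Then
$i\equiv i'$ modulo $n$, so $i=i'$ and $t=t'$. The same argument
modulo $n+1$ applies to $g_B$. We call this property disjointness. It
takes the place of the silence periods.

The last two ingredients define the transmitted signals. From time
$-2n^2$ on, $A$ broadcasts a carrier $u_t$ of independent uniform
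elements of $\mathbb Z_Q$. The successive leading base-$Q$ digits of
an auxiliary Bernoulli map of slope $Q$, started at a uniformly random
real point, are such a signal. From time $-n^2$ on, the partners
broadcast the filtered carriers
\begin{equation}
\label{pilots}
P^A_t=(g_Au)_t+e^A_t,\qquad P^B_t=(g_Bu)_t+e^B_t .
\end{equation}
From time 0 on, $A$ also sends
\begin{equation}
\label{sent}
T_t=\Delta\,s^A_t+(g_AP^B)_t+e_t,\qquad \Delta=\lfloor Q/D\rfloor .
\end{equation}
All signals are taken modulo $Q$, and the noise terms are private
independent draws from $\chi$. The filters reach back fewer than $n^2$
steps, so every input they need is available. Partner $B$ applies his
own filter to $P^A$ and forms the received signal
\begin{equation}
\label{received}
R_t=T_t-(g_BP^A)_t .
\end{equation}
He drives his map with the integer $s\in\{0,\ldots,D-1\}$ for which
$\Delta s$ is nearest to $R_t$ modulo $Q$. Each direction thus costs
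four numbers modulo $Q$ and $O(n)$ arithmetic operations per step.

\emph{Proposition 3. For all keys, carriers and noise values, $B$
recovers $s^A_t$ exactly at every $t\ge0$.}

\emph{Proof.} By Eq.~(\ref{commute}) the carrier cancels, leaving
\[
R_t=\Delta\,s^A_t+e_t+(g_Ae^B)_t-(g_Be^A)_t .
\]
The last three terms have total magnitude at most
$3n+2n(3n)^2<19n^3\le\Delta/2$. The points $\Delta s$ are at least
$\Delta$ apart modulo $Q$. $\square$

The trajectories are therefore exactly those of the open channel,
whatever the maps. In particular Propositions 1 and 2 hold for every
key. Apart from the initial $2n^2$ steps, neither the regime nor the
time of synchronization depends on $n$.

We now consider the attacker. Let $V$ be the record of all public
signals in both directions before a time $t_{\max}$, which may be any
polynomial in $n$. Let $\mathcal X$ denote both trajectories and their
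clipped signals over this time. Let $U$ be white noise, that is, an
array of the same shape as $V$ with independent uniform entries,
independent of $\mathcal X$.

\emph{Theorem 1. Take any two units that interact only through their
clipped signals. Let their initial data be independent of the keys,
carriers and noise, and suppose that $\mathcal X$ can be sampled in
polynomial time. If a polynomial-time algorithm distinguishes
$(\mathcal X,V)$ from $(\mathcal X,U)$ with advantage $\eta$, then a
polynomial-time algorithm solves the problem (\ref{lwe}) with
advantage $\eta/(4n+2)$. Hence $\eta$ is negligible, unless the
shortest-vector length of arbitrary lattices can be approximated within
$\tilde O(n^{7/2})$ in quantum polynomial time for infinitely many
$n$.}

\emph{Proof.} By Proposition 3, $\mathcal X$ can be generated first,
through an open channel, and it is independent of all keys, carriers
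and noise. Exact recovery matters here. A residual error would depend
on the keys, and the mutual coupling would feed it back into the
signals to be hidden.

We turn $V$ into $U$ in $4n+2$ steps, $2n+1$ for each direction. In
the first stage, for $r=0,\ldots,n$ in turn, we replace all $P^B_t$
with $t\equiv r$ modulo $n+1$ by fresh uniform numbers, and compute
$T$ from the modified $P^B$. In the second stage, for
$r=0,\ldots,n-1$ in turn, we replace all $P^A_t$ and $T_t$ with
$t\equiv r$ modulo $n$ by fresh uniform numbers. After both stages all
four signals of this direction are white and independent of everything
else. The other direction is then treated in the same way.

For each step we construct a record from given pairs $(\vec w,y)$. It
will have the distribution before the step if the pairs obey
Eq.~(\ref{lwe}), and the distribution after the step if they are
uniform.

Consider step $r$ of the first stage. For each $t\ge-n^2$ with
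$t\equiv r$ modulo $n+1$, take a new pair and set
\[
(u_t,u_{t-n},\ldots,u_{t-(n-1)n})=\vec w,\qquad P^B_t=y .
\]
By disjointness no carrier value is assigned twice. Drawing the
remaining values uniformly gives a white carrier. The unknown $\vec k$
plays the role of $\vec K_B(r)$, which enters the record nowhere else.
We draw all other keys and noise terms ourselves and compute the rest
of the record, using uniform numbers where earlier steps require them.
This gives the two required distributions.

Consider step $r$ of the second stage. Now $u$ and $P^B$ are
independent white signals. For each $t\ge-n^2$ with $t\equiv r$ modulo
$n$, take a new pair and set
\[
(u_{t-i(n+1)})_{0\le i<n}=\vec w,\qquad P^A_t=y .
\]
If $t\ge0$, take a further pair $(\vec w',y')$ and set
\[
(P^B_{t-i(n+1)})_{0\le i<n}=\vec w',\qquad T_t=\Delta\,s^A_t+y' .
\]
Again no value is assigned twice, and the rest of the record is filled
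in as before. If the pairs obey Eq.~(\ref{lwe}), we obtain
Eqs.~(\ref{pilots}) and (\ref{sent}) with $\vec K_A(r)=\vec k$. If
they are uniform, these $P^A_t$ and $T_t$ are fresh uniform numbers,
whatever the value of $s^A_t$.

Finally, choose one of the $4n+2$ steps at random, construct the
record, and run the given algorithm on it together with $\mathcal X$.
The differences of the acceptance probabilities telescope, so the
advantage is $\eta/(4n+2)$. At most $2t_{\max}+n^2$ pairs are used.
The last assertion follows from the result quoted below
Eq.~(\ref{lwe}). $\square$

Theorem 1 covers every efficient software attack, and every hardware
attack that can be simulated efficiently. Suppose $E$ computes a
trajectory from $V$. Comparing it with $\mathcal X$ is a test of the
kind considered in the theorem, so $E$ does only negligibly better
than with white noise as his input. For the Bernoulli maps
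(\ref{circle}), the initial data of Proposition 2(ii) can be iterated
exactly in rational arithmetic in polynomial time. Under the lattice
assumption we obtain, for any prescribed $\tau$ consecutive times
before $t_{\max}$,
\begin{equation}
\label{fail}
\Pr\Big[\max_t|\langle x^E_t-x^A_t\rangle|\le\delta\Big]
\le\Big(2\delta+\frac1D\Big)^{\tau}+\eta ,
\end{equation}
with negligible $\eta$. The partners, in contrast, synchronize with
certainty. The signals $s^A_t$ at these times form a key of $m\tau$
decimal digits. Both partners know it exactly, and $E$ cannot
distinguish it from an independent random key.

We return to the time-independent convolutions of Ref.~\cite{source}.
In a transmission period of $N_1$ steps, a listener to the
synchronized partners obtains the equations
\begin{equation}
\label{old}
T^{A,B}_t=\sum_{\nu=0}^{N-1}k^\nu_{A,B}\,s_{t-\nu},
\qquad 0\le t<N_1 .
\end{equation}
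The unknowns are the clipped signals $s_t\in\{0,\ldots,D-1\}$ and the
integer keys $k^\nu_{A,B}\ge0$, each key having sum $D$. As in
Ref.~\cite{source}, the equation of motion is not part of this system.
We have set the public coefficients of the nonlinear term to zero.
Hardness of this special case implies hardness of the general one. The
closest result we know is the NP-completeness of decomposing a finite
probability distribution\cite{bc}, which concerns a complete
convolution with no fixed limit on the number of digits.

\emph{Theorem 2. Fix $m\ge3$ and a rational $\rho>1$, and let
$N_1=\lceil\rho N\rceil$. Deciding whether Eqs.~(\ref{old}) have a
solution is NP-complete.}

\emph{Proof.} A solution can be checked in polynomial time. For
hardness we reduce from 3-SAT\cite{gj}. Given a formula with $h$
variables, number its literals $1,\ldots,2h$ and write $\bar\imath$
for the negation of literal $i$. The odd numbers $\ell_1=2h+1$,
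$\ell_2=2h+3$ and $\ell_3=2h+5$ are pairwise coprime. Put
$M=8\ell_1\ell_2\ell_3$ and
\[
k(z)=\tfrac D8(1+z^{\ell_1})(1+z^{2\ell_2})(1+z^{4\ell_3}).
\]
Its coefficients are nonnegative integers with sum $D$. Let $L$ be its
degree.

We first encode the formula in the sequences annihilated by
convolution with $k$. The three factors have no common root, since the
orders of their roots contain different powers of 2. An annihilated
sequence is therefore a sum $v=\alpha+\beta+\gamma$ of sequences that
change sign under shifts by $\ell_1$, $2\ell_2$ and $4\ell_3$,
respectively, and every such sum is annihilated. In particular $v$ has
period $M$. Let $v(i,j,l)$ be its value at the indices that are
divisible by 8 and have residues $i,j,l$ modulo
$\ell_1,\ell_2,\ell_3$. It is a sum of a function of $i$, a function
of $j$ and a function of $l$. For all literals $i$ and all clauses
$(i,j,l)$ impose
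\begin{equation}
\label{bounds}
\begin{split}
&v(0,0,0)=0,\\
&0\le v(i,0,0),\ v(0,i,0),\ v(0,0,i)\le1,\\
&v(i,\bar\imath,0)=v(i,0,\bar\imath)=v(0,i,\bar\imath)=1,\\
&1\le v(i,j,l)\le3,
\end{split}
\end{equation}
and impose $-3\le v\le3$ at all other indices. These conditions have
the form $v^-_\theta\le v_\theta\le v^+_\theta$, with $M$-periodic
integer bounds in $[-3,3]$.

Suppose an annihilated integer sequence obeys them. Then
$v(i,j,l)=X_i+Y_j+Z_l$, where $X_i=v(i,0,0)$, $Y_i=v(0,i,0)$ and
$Z_i=v(0,0,i)$ are 0 or 1 on literals. The third line of
(\ref{bounds}) gives $X_i=Y_i=Z_i=1-X_{\bar\imath}$. The fourth says
that this assignment satisfies every clause.

Conversely, let $X_i$ be the truth values of a satisfying assignment,
extended by 0 to all other residues. Take
$\alpha_\theta=(-1)^\theta X_{\theta\bmod\ell_1}$. Take
$\beta_\theta=\pm X_{\theta\bmod\ell_2}$ for $\theta\equiv0,2$ modulo
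4, respectively, and $\gamma_\theta=\pm X_{\theta\bmod\ell_3}$ for
$\theta\equiv0,4$ modulo 8, respectively, with all other values zero.
Their sum is annihilated and obeys all the bounds.

Next we construct outputs that force the key to be $k(z^5)$. Choose
$N=O(h^3)$ with $N>10L$ and $(\rho-1)N\ge10(L+M+1)$, and put
$\theta_0=\lceil N/5\rceil$. Split time into five tracks,
$t=5\theta+r$ with $0\le r\le4$. On each track the window contains all
$\theta$ from 0 to $\theta_0+2L+2M$. Define a reference signal
$\sigma$ as follows. It is 0 on track 0, and $D-1$ on tracks 1 and 2.
On track 3 it is $D-1$ for $\theta\le0$, it is 1 at $\theta_0$, and it
is 0 otherwise. On track 4 it is $-v^-_\theta$ for $\theta<M$ and
$D-1-v^+_\theta$ for $\theta\ge M$. Let $T^A=T^B$ be the convolution
of $\sigma$ with $k(z^5)$.

If the formula is satisfiable, add the sequence $v$ constructed above
to track 4. The outputs do not change, and the resulting signal lies
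in $\{0,\ldots,D-1\}$. Hence Eqs.~(\ref{old}) have a solution.

Now take any solution, and let $\nu<\nu'$ be two nonzero taps of
$k_A$, with $\mu=\nu'-\nu$. The outputs at $t$ and $t+\mu$ both
involve $s_{t-\nu}$. An output 0 forces every signal value it involves
to be 0, and an output $D(D-1)$ forces every such value to be $D-1$.
If 5 does not divide $\mu$, there is a $t\in\{0,1,2\}$ for which one
of $t,t+\mu$ lies on track 0 and the other on track 1 or 2. This is a
contradiction, so 5 divides $\mu$.

The output at $t=3$ is $D(D-1)$, so the output at $3+\mu$ is positive.
Since $\mu/5<\theta_0$ and the outputs on track 3 vanish for
$L<\theta<\theta_0$, we get $\mu\le5L$. After shifting the key and the
signal in opposite directions, the key is thus $k'(z^5)$ with
$\deg k'\le L$ and $k'(0)>0$. The five tracks decouple.

On track 3 the signal vanishes wherever the output does. In particular
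it vanishes on the $L$ positions on either side of
$[\theta_0,\theta_0+L]$. Summing the outputs from $\theta_0$ to
$\theta_0+2L$ gives
$D=D\sum_{\theta=\theta_0}^{\theta_0+L}s_\theta$. So the signal there
is a single unit pulse. It sits at $\theta_0$, where the output is
positive, and therefore $k'=k$.

On track 4, the integer sequence $v=s-\sigma$ is then annihilated by
$k$ and has period $M$. The condition $s\ge0$ for $0\le\theta<M$ gives
$v\ge v^-$. The condition $s\le D-1$ for $M\le\theta<2M$ gives
$v\le v^+$. Hence the formula is satisfiable. $\square$

Unless $\mathrm P=\mathrm{NP}$, no efficient algorithm can thus solve
all solvable systems (\ref{old}). This holds throughout the range
$1<\rho<3$ proposed in Ref.~\cite{source}. However, it also holds for
$\rho\ge3$, where generic keys are found by linear algebra\cite{xu}.
To see this, solve the linear equations $k'_B*T^A=k'_A*T^B$ at the
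times $N-1\le t<N_1$ for trial keys $k'_{A,B}$, where $*$ denotes
convolution. They state that $H=k'_Bk_A-k'_Ak_B$, a polynomial with
$2N-1$ coefficients, annihilates $s$ at $2N-1$ or more consecutive
times. If the corresponding Toeplitz matrix of $s$ has full rank, then
$H=0$. If $k_A$ and $k_B$ are coprime and of degree $N-1$, the
normalized trial keys must then be the true ones. The same equations
are therefore NP-complete and generically easy. This is why security
requires a statement about random keys, such as Theorem 1. We make no
such claim for the protocol of Ref.~\cite{source}.

Note also that the lattice problem in Theorem 1 cannot simply be
replaced by an NPC problem, for a reason known from public-key
cryptography\cite{brassard}. The signals $(u,P^A,P^B,T)$ compatible
with $s^A_0=0$, and those compatible with $s^A_0=1$, form two sets in
NP. The sets are disjoint: given two explanations of one record, we
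can combine the keys and noise of $B$ from the first with those of $A$
from either, and by Proposition 3 his output equals both values of
$s^A_0$. A polynomial-time reduction sending satisfiable formulas to
one set and unsatisfiable formulas to the other would then imply
$\mathrm{NP}=\mathrm{coNP}$.

We have shown that private commutative filters let two chaotic units
synchronize while no efficient listener can follow them. The result is
asymptotic in $n$ and conditional on the hardness of a standard
lattice problem. It assumes a passive attacker, error-free
transmission, a common clock and private sources of randomness. The
secrecy comes from the filters, so the chaotic maps can be chosen
freely. Whether filters with strictly time-independent coefficients
admit a similar proof remains open.

\end{document}
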